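\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\operatornamewithlimits{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Rank-Crank type PDE's and a Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the family of Rank-Crank type PDE's that Bringmann and Zwegers found for Lerch sums. The heat operator turns out to act on the Lerch sum as the derivative of a Wronskian, and two residues show that this Wronskian is a theta quotient. The whole family follows on differentiating that quotient once.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Ramanujan's congruences for the partition function modulo $5$, $7$, and $11$ are explained combinatorially by two statistics, the \textit{rank} of Dyson (see \cite{Dy,AS}) and the \textit{crank} of Andrews and Garvan (see \cite{AnG}). To write down their generating functions, let $\tau$ lie in the upper half plane, put $q:=e^{2\pi i\tau}$ and $z:=e^{2\pi iu}$, and set
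\begin{equation}\label{ThetaDef}
\eta(\tau):=q^{\frac1{24}}\prod_{n=1}^\infty(1-q^n),\qquad
\vartheta(u)=\vartheta(u;\tau):=\sum_{r\in\frac12+\Z}e^{\pi ir^2\tau+2\pi ir\left(u+\frac12\right)}.
\end{equation}
After multiplication by $z^{\frac12}q^{-\frac1{24}}/(1-z)$, the generating function of the crank becomes $-i\eta(\tau)^2/\vartheta(u;\tau)$, and that of the rank becomes
\begin{equation*}
\mathcal R(u;\tau):=\frac{z^{\frac12}}{\eta(\tau)}\sum_{n\in\Z}\frac{(-1)^nq^{\frac n2(3n+1)}}{1-zq^n}.
\end{equation*}
The Rank-Crank PDE of Atkin and Garvan connects the two.

\begin{theorem}[see \cite{AG}]\label{AtkinGarvan}
We have
\begin{equation*}
\vartheta(u;\tau)^3\left(12\pi i\frac{\partial}{\partial\tau}+\frac{\partial^2}{\partial u^2}\right)\mathcal R(u;\tau)=-8\pi^2i\,\eta(\tau)^8.
\end{equation*}
\end{theorem}

Guided by the theory of non-holomorphic Jacobi forms, Bringmann and Zwegers in \cite{BZ} discovered a two-parameter family of equations of this kind. It concerns the Lerch sum
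\begin{equation*}
\mu(u,v)=\mu(u,v;\tau):=\frac{e^{\pi iu}}{\vartheta(v;\tau)}\sum_{n\in\Z}\frac{(-1)^ne^{\pi i(n^2+n)\tau+2\pi inv}}{1-e^{2\pi in\tau+2\pi iu}}
\qquad(u,v\notin\Z\tau+\Z).
\end{equation*}
For $j\in\{0,1\}$ and parameters $\alpha,\beta$, put
\begin{equation*}
\vartheta_j(u;\tau):=\sum_{m\in\frac j2+\Z}e^{\pi im^2\tau+2\pi imu},\qquad
a_j(\tau):=\sum_{n\in\frac j2+\Z}\left(n+\frac\alpha2\right)e^{2\pi in^2\tau+2\pi in(\alpha\tau+\beta)}.
\end{equation*}
Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{see \cite[Theorem 1.2]{BZ}}]\label{maintheorem}
Let $\alpha,\beta\in\R$. Then
\begin{equation}\label{mainequation}
\begin{split}
&\vartheta(u;\tau)^3\left(4\pi i\frac{\partial}{\partial\tau}+\frac{\partial^2}{\partial u^2}\right)
\left\{e^{2\pi i\alpha u-\pi i\alpha^2\tau}\mu(u,\alpha\tau+\beta;\tau)\right\}\\
&\quad=e^{2\pi i\alpha u-\pi i\alpha^2\tau}\frac{16\pi^2\eta(\tau)^6}{\vartheta(\alpha\tau+\beta;\tau)^2}\\
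&\qquad\times\bigl\{a_1(\tau)\,\vartheta_0(2u+\alpha\tau+\beta;2\tau)-a_0(\tau)\,\vartheta_1(2u+\alpha\tau+\beta;2\tau)\bigr\}.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
It is understood that $(\alpha,\beta)\notin\Z^2$, since otherwise neither side is defined. The proof below also applies to complex $\alpha$ and $\beta$, wherever $\alpha\tau+\beta\notin\Z\tau+\Z$.
\end{remark}

The proof in \cite{BZ}, which is the only one we know of in the literature, starts from the inhomogeneous equation relating $\mu(u+\tau,v)$ to $\mu(u,v)$. Commuting the heat operator past the elliptic shifts, and using the theta decomposition, places the left-hand side of \eqref{mainequation} in a two-dimensional space. An expansion at a triple pole then gives a linear system for its coordinates, and the determinant of this system is computed by differentiating an addition formula. The authors report that they first found the right-hand side from a computer expansion.

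Our idea is to keep $v$ as a free variable and to differentiate in the diagonal direction. With $u$, $v$, and $\tau$ independent, let
\begin{equation*}
H:=4\pi i\frac{\partial}{\partial\tau}+\frac{\partial^2}{\partial u^2},\qquad
D:=\frac{\partial}{\partial u}+\frac{\partial}{\partial v}.
\end{equation*}
Termwise differentiation and the quotient rule show that
\begin{equation}\label{key}
\vartheta(v)^2H\mu=D\left(\vartheta(v)^2D\mu\right).
\end{equation}
This removes the derivative in $\tau$ and leaves only the first-order expression $\vartheta(v)^2D\mu$ to be found. Up to a constant, that expression is the residue of an elliptic function which has just one other pole, a simple one. So we need no inhomogeneous equation, no commutation relations for $H$, no theta decomposition, and no linear system or determinant. The right-hand side of \eqref{mainequation} comes out of the calculation, and nothing about $\mu$ is assumed beyond its definition.

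Several of the ingredients are known. The value of $D\mu$ is a limiting case of the formula for $\mu(u+t,v+t)-\mu(u,v)$ in \cite[Proposition 1.4 (7)]{Zw1}, which Zwegers traces back to Lerch. We prove it directly, by the residue argument that Bringmann, Rolen, and Zwegers use for Jacobi forms of negative index in \cite[Theorem 1.1]{BRZ}. Trading derivatives in an auxiliary variable for a heat operator goes back to \cite{AG}. It was used in \cite{CDG} and \cite{BCR} in connection with the higher level equations of \cite{Zw2}. Finally, to put the answer in the shape \eqref{mainequation} we make the classical change of summation variables that also appears in \cite[Lemma 2.3]{BZ}. What we add is the identity \eqref{key} and the resulting reduction of the whole family to one first-order formula.

Section \ref{MainSection} contains the complete proof of Theorem \ref{maintheorem}. In Section \ref{SectionExamples}, which that proof does not use, we recover Theorem \ref{AtkinGarvan} and one of its analogues for overpartitions.

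\section{Proof of Theorem \ref{maintheorem}}\label{MainSection}

We quote only two textbook results. One is that the residues of an elliptic function in a period parallelogram add up to zero. The other is the following (see \cite[Chapter XXI]{WW}, or \cite[Proposition 1.3]{Zw1} for this normalization).

\begin{proposition}\label{ThetaProposition}
The entire function $u\mapsto\vartheta(u)$ is odd, its zeros are simple and form the lattice $\Z\tau+\Z$, and
\begin{equation*}
\vartheta(u+1)=-\vartheta(u),\qquad
\vartheta(u+\tau)=-e^{-\pi i\tau-2\pi iu}\vartheta(u),\qquad
\vartheta'(0)=-2\pi\eta(\tau)^3.
\end{equation*}
\end{proposition}

By definition $\mu(u,v)=A(u,v)/\vartheta(v)$, where
\begin{equation}\label{ADef}
A(u,v):=\sum_{n\in\Z}(-1)^ne^{\pi in^2\tau+2\pi inv}\,h(u+n\tau),\qquad
h(x):=\frac{e^{\pi ix}}{1-e^{2\pi ix}}.
\end{equation}
Since $h(x)$ is bounded for $|\operatorname{Im}x|\geq1$, the tails of this series converge locally uniformly in $(u,v,\tau)$. Hence we may differentiate termwise, and the poles of $A$ are those of its terms. We work with the Wronskian
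\begin{equation*}
W:=\vartheta(v)\,DA-\vartheta'(v)\,A=\vartheta(v)^2D\mu.
\end{equation*}

\begin{proposition}\label{WronskianProposition}
For $u,v\notin\Z\tau+\Z$ we have:
\begin{enumerate}
\item $\vartheta(v)^2H\mu=DW$,
\item $W=-2\pi i\,\eta(\tau)^6\,\vartheta(u+v)/\vartheta(u)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both $H$ and $D^2$ act on the $n$-th term of \eqref{ADef} by replacing $h$ with $h''+4\pi inh'-4\pi^2n^2h$. Thus $HA=D^2A$. Likewise \eqref{ThetaDef} gives $4\pi i\frac{\partial}{\partial\tau}\vartheta(v)=\vartheta''(v)$. As $\vartheta(v)$ does not depend on $u$, the quotient rule yields
\begin{equation*}
\vartheta(v)^2H\mu=\vartheta(v)\,D^2A-\vartheta''(v)\,A=DW.
\end{equation*}

(2) Consider
\begin{equation*}
\Phi(t):=\frac{A(u+t,v+t)\,\vartheta(v-t)}{\vartheta(t)^2}.
\end{equation*}
Under $t\mapsto t+1$ both factors of the numerator change sign. Under $t\mapsto t+\tau$ the first is multiplied by $-e^{-\pi i\tau-2\pi i(t+v)}$ (replace $n$ by $n-1$ in \eqref{ADef}), the second by $-e^{-\pi i\tau-2\pi i(t-v)}$, and the denominator by the product of these. So $\Phi$ is elliptic, and modulo $\Z\tau+\Z$ it is holomorphic away from $t=0$ and $t=-u$.

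At $t=0$ the numerator has derivative $W$, and $\vartheta(t)^{-2}=\vartheta'(0)^{-2}t^{-2}+O(1)$ because $\vartheta$ is odd. At $t=-u$ only the term $h(u+t)$ of $A(u+t,v+t)$ is singular, with a simple pole of residue $-\frac1{2\pi i}$. Therefore
\begin{equation*}
0=\Res_{t=0}\Phi+\Res_{t=-u}\Phi=\frac{W}{4\pi^2\eta(\tau)^6}-\frac1{2\pi i}\,\frac{\vartheta(u+v)}{\vartheta(u)^2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $E:=e^{2\pi i\alpha u-\pi i\alpha^2\tau}$, so that $HE=0$. In what follows we set $v=\alpha\tau+\beta$ after differentiating. By the chain rule and the two parts of Proposition \ref{WronskianProposition}, the left-hand side of \eqref{mainequation} equals
\begin{equation}\label{chain}
E\,\vartheta(u)^3\,(H+4\pi i\alpha D)\mu
=E\,\frac{\vartheta(u)^3}{\vartheta(v)^2}\,(D+4\pi i\alpha)W
=-4\pi i\,E\,\frac{\eta(\tau)^6}{\vartheta(v)^2}\,T,
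\end{equation}
where
\begin{equation*}
\begin{split}
T&:=\vartheta'(u+v)\vartheta(u)-\vartheta(u+v)\vartheta'(u)+2\pi i\alpha\,\vartheta(u+v)\vartheta(u)\\
&\phantom{:}=2\pi i\sum_{r,s\in\frac12+\Z}(-1)^{r+s}(r-s+\alpha)\,e^{\pi i(r^2+s^2)\tau+2\pi ir(u+v)+2\pi isu}.
\end{split}
\end{equation*}
Write $r=m+n$ and $s=m-n$. Then $(m,n)$ runs through the pairs with one entry in $\Z$ and the other in $\frac12+\Z$, and so
\begin{equation*}
\begin{split}
T&=4\pi i\sum_{m,n}(-1)^{2m}\left(n+\frac\alpha2\right)e^{2\pi in^2\tau+2\pi inv}\,e^{2\pi im^2\tau+2\pi im(2u+v)}\\
&=4\pi i\,\bigl\{a_1(\tau)\,\vartheta_0(2u+v;2\tau)-a_0(\tau)\,\vartheta_1(2u+v;2\tau)\bigr\}.
\end{split}
\end{equation*}
Inserting this in \eqref{chain} gives \eqref{mainequation}.
\end{proof}

\section{Examples}\label{SectionExamples}

\subsection{The rank of partitions}
Theorem \ref{AtkinGarvan} also amounts to a sum of two residues. The following is the derivation of \cite{BCR} and \cite[Corollary 1.3]{BRZ}, written in our notation. For $u\notin\Z\tau+\Z$ let
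\begin{equation*}
S(t):=\sum_{n\in\Z}(-1)^ne^{3\pi in^2\tau+6\pi int}\,h(u+t+n\tau),\qquad
H_3:=12\pi i\frac{\partial}{\partial\tau}+\frac{\partial^2}{\partial u^2}.
\end{equation*}
Then $S(0)=\eta\mathcal R$, and termwise differentiation gives $S''(0)=H_3(\eta\mathcal R)$. From $\vartheta'''(0)=4\pi i\frac{\partial}{\partial\tau}\vartheta'(0)=12\pi i\frac{\eta'}{\eta}\vartheta'(0)$ we get
\begin{equation*}
\frac1{\vartheta(t)^3}=-\frac1{8\pi^3\eta^9}\left(\frac1{t^3}-6\pi i\,\frac{\eta'}{\eta}\,\frac1t+O(t)\right).
\end{equation*}
A shift of $n$ shows that $S(t)/\vartheta(t)^3$ is elliptic. Adding its residues at $t=0$ and $t=-u$, we obtain
\begin{equation*}
-\frac{H_3\mathcal R}{16\pi^3\eta^8}+\frac1{2\pi i\,\vartheta(u)^3}=0,
\end{equation*}
which is Theorem \ref{AtkinGarvan}.

\subsection{The $M_2$-rank of overpartitions}
In Theorem \ref{maintheorem} take $\alpha=\frac12$ and $\beta=0$, and replace $\tau$ by $2\tau$. Jacobi's formula $\eta(\tau)^3=\sum_{n\in\Z}(4n+1)q^{(4n+1)^2/8}$, the triple product identity, and the definitions give, respectively,
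\begin{gather*}
a_0(2\tau)=-a_1(2\tau)=\tfrac14q^{-\frac18}\eta(\tau)^3,\qquad
\vartheta(\tau;2\tau)=-iq^{-\frac14}\frac{\eta(\tau)^2}{\eta(2\tau)},\\
\vartheta_0(2u+\tau;4\tau)+\vartheta_1(2u+\tau;4\tau)=-z^{-\frac12}q^{-\frac18}\,\vartheta\left(u+\tfrac12;\tau\right).
\end{gather*}
Hence \eqref{mainequation} becomes
\begin{equation*}
\vartheta(u;2\tau)^3\left(2\pi i\frac{\partial}{\partial\tau}+\frac{\partial^2}{\partial u^2}\right)
\left\{z^{\frac12}q^{-\frac14}\mu(u,\tau;2\tau)\right\}
=-4\pi^2\,\frac{\eta(2\tau)^8}{\eta(\tau)}\,\vartheta\left(u+\tfrac12;\tau\right).
\end{equation*}
This is the equation of Bringmann, Lovejoy, and Osburn \cite{BLO} for the $M_2$-rank of overpartitions, in the form given in \cite[Section 3.3]{BZ}.

\end{document}
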